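\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bX}{{\bf X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\hskip4mm}
\begin{document}

\title{Line Shape of Tunneling in Clean Double Wells in a Weak Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling between two clean, uniform electron liquids in a high Landau level $N$
has been described by an infinitely sharp resonance. We find the position, the
width and the entire shape of this resonance for arbitrary fillings $\nu_1,\nu_2$
of the level, at temperatures large compared with the interaction energy. The line
is centered at $\nu_1-\nu_2$ times the two-ring gap of Levitov and Shytov. Its
width is of order $\hbar\omega_c\sqrt{\ln N/N}$, with an explicit coefficient. For
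a wide barrier and equal fillings, the shape converges as $N\to\infty$ to a
non-Gaussian curve with exponential wings, independent of the interaction. A very
small density mismatch turns this curve into a sharp excitonic peak. The crossover
is found exactly, together with its dependence on a parallel field.
\end{abstract}
\maketitle

Tunneling between parallel quantum wells conserves the momentum in the plane. In a
perpendicular field it therefore moves an electron between two identical cyclotron
orbits, and without interactions or disorder the current flows at a single
voltage. Experiments show a gap roughly linear in the field and a peak of finite
width \cite{Turner}. In a clean sample, both the shift and the broadening must come
from interactions.

The shift has been studied in detail. Hydrodynamics gives a gap quadratic in a weak
field \cite{ABG}. Levitov and Shytov \cite{LS} found a larger term $\Delta$, linear
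in the field, which is the screened energy of an electron ring facing a hole ring.
For a clean system they obtained $I\propto\delta(eV-\Delta)$, multiplied in a
parallel field by a squared Bessel function. Aleiner and Glazman \cite{AG} reduced
the weak field problem to a Hamiltonian for the partially filled level $N$. Its
Hartree--Fock ground state is a charge density wave with a pseudogap linear in the
field \cite{FKS}. For the uniform liquid at higher temperature, Moessner and Chalker
\cite{MC} showed that Hartree--Fock theory is exact as $N\to\infty$ for a hard-core
interaction, and bounded the other self-energy diagrams by $N^{-2/3}$.

In a uniform state, however, Hartree--Fock theory again gives a line of zero width.
The actual width is the only energy scale left, so diagrams of every order
contribute equally to the shape. We solve this problem below. To our knowledge,
neither the asymptotic width nor the shape has been found before.

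Several ideas are borrowed. Spectral moments are a classical tool and have been
applied to quantum Hall tunneling \cite{moments}. Crossed diagrams in a high level
are known to vanish for short-range disorder and to survive for smooth disorder
\cite{disorder}. Self-consistent Gaussian fields are used for spins at infinite
temperature \cite{spin}, and pairings with a prescribed crossing rule occur in
noncommutative central limit theorems \cite{graphon}. Closest to our geometric
argument is the heuristic explanation, by Biggs, Lin and Maldacena \cite{BLM}, of
why melon diagrams dominate in a model with one pseudopotential on a sphere. In our
problem a class of non-melonic diagrams survives as well.

\head{Summary of results.}
We set $\hbar=\omega_c=l_B=1$. Then $R=\sqrt{2N+1}$ is both the cyclotron radius and
the Fermi wave number $k_F$, and Fourier transforms of potentials are measured in
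the field independent unit $\hbar^2/m$.

The physical picture is as follows. The energy of a ring fluctuates because the other
orbits are occupied at random. The largest contribution comes from rings nearly
tangent to it, and it is spread uniformly in $\ln q$ over the wave numbers
$1/R<q<R$. Guiding center coordinates do not commute. Two Fourier components of the
potential can be treated as commuting numbers if $qq'\ll1$, while for $qq'\gg1$ their
crossed diagrams average to zero. The two cases have equal weight, and this fixes the
shape of the line.

To state the result, consider spin polarized electrons in level $N$ of the wells
$\alpha=1,2$:
\be\label{H}
H=\frac12\sum_{\alpha\alpha'}\int\frac{d^2q}{(2\pi)^2}\,U_{\alpha\alpha'}(q)F^2(q)
:\!\rho_\alpha(\bq)\rho_{\alpha'}(-\bq)\!:\ ,\qquad F(q)=e^{-q^2/4}L_N(q^2/2).
\ee
Here $\rho_\alpha(\bq)=c^\dagger_\alpha\tau_\bq c_\alpha$, $\tau_\bq=e^{i\bq\cdot\bX}$,
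and $\bX$ is the guiding center, so that
\be\label{tau}
\tau_\bq\tau_\bk=e^{i\bq\times\bk/2}\tau_{\bq+\bk},\qquad
{\rm tr}\,\tau_\bq=2\pi\delta(\bq).
\ee
The screened interaction within a well, $U$, is a fixed bounded Lipschitz function of
$q/k_F$. The interaction between the wells, $U_\perp$, is bounded. Define
\be\label{defs}
g=U(0)-U(2k_F),\qquad \eta=\max|U_\perp|,\qquad
E(k)=\int_0^\infty\frac{q\,dq}{2\pi}\,UF^2J_0(qk),
\ee
and define $E_\perp$ in the same way from $U_\perp$. We assume $g\ne0$.

We work in the high temperature limit of (\ref{H}), where the orbitals of well
$\alpha$ are occupied independently with probability $\nu_\alpha$. This ensemble is
exactly stationary. We write $\delta\nu=\nu_1-\nu_2$.

For wells a distance $d$ apart, a parallel field supplies the momentum
$Q=eB_\parallel d/c$. The tunneling Hamiltonian is $t_0F(Q)(O+O^\dagger)$, with
$O=c_2^\dagger\tau_{\bf Q}c_1$ \cite{Hu}. The golden rule and detailed balance give
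the current per flux quantum,
\be\label{I}
I=2\pi e\,t_0^2F^2(Q)\,\nu_1(1-\nu_2)\,(1-e^{-eV/T})\,P(\varepsilon),\qquad
\int\varepsilon^nP\,d\varepsilon=
\frac{\langle O^\dagger L^nO\rangle}{\langle O^\dagger O\rangle}.
\ee
Here $L=[H,\,\cdot\,]$, and $\varepsilon$ is the offset between the two levels, in
which we include the Hartree potential. At equal fillings $\varepsilon=eV$. The
infinite area limit is taken first. All we use about $P$ is that it is a probability
distribution with these moments.

The center of the line, for every $N$, is
\be\label{center}
\bar\varepsilon=\delta\nu\,[E(0)-E_\perp(Q)].
\ee
At $Q=0$, with $F\simeq J_0(qR)$ and the screened potentials of Ref.~\cite{LS}, the
bracket is the gap $\Delta$ of that paper. At $(\nu_1,\nu_2)=(1,0)$ the operator $O$
creates an exact magnetoexciton \cite{KH}, and one recovers
$P=\delta(\varepsilon-\Delta)$. For partial fillings there is a new scale,
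\be\label{Gamma}
\Gamma^2=\Gamma_1^2+\Gamma_2^2,\qquad
\Gamma_\alpha=\frac{|g|}{4\pi^2}\,\hbar\omega_c
\sqrt{\nu_\alpha(1-\nu_\alpha)\frac{\ln N}{N}}\ .
\ee
Put $y=[\varepsilon-\delta\nu E(0)]/\Gamma$, $\lambda=\delta\nu E_\perp(Q)/\Gamma$
and $w_\alpha=\Gamma_\alpha/\Gamma$.

\medskip\noindent{\bf Theorem.} {\it Let $N\to\infty$, with the fillings tending to
limits in $(0,1)$, with $Q/k_F\to0$, and with $\eta\to0$ arbitrarily slowly (a wide
barrier).

(i) Suppose that $\eta\,\delta\nu=O(\Gamma)$ and that $\lambda$ converges. Then the
distribution of $y$ converges, weakly and with all its moments, to the distribution
$p_\lambda$ given for ${\rm Im}\,z>0$ by
\be\label{main}
\int\frac{p_\lambda(dy)}{z-y}=\frac{{\cal R}(z)}{1+\lambda{\cal R}(z)},\qquad
{\cal R}(z)=-i\int_0^\infty e^{izt}\,G(w_1t)\,G(w_2t)\,dt .
\ee
Here $G$ is the characteristic function determined by
Eqs.~(\ref{G})--(\ref{Z}), which contain no parameters.

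(ii) Suppose that $\eta|\delta\nu|/\Gamma\to\infty$ and that $E_\perp(Q)/\eta$ stays
away from zero. Then the distribution of $(\varepsilon-\bar\varepsilon)/\Gamma$
converges weakly to a delta function at zero.}

\medskip
The equations for $G$ involve the density correlation function $S(s,t)$ at the wave
number $q=R^{2s-1}$, $0<s<1$:
\begin{align}
G(t)&=\sum_{n\ge0}(-1)^n\!\!\int\limits_{0<t_1<\dots<t_{2n}<t}\!\!d^{2n}t\ \sum_\pi Z,
\label{G}\\
S(s_0,t)&=\sum_{n\ge0}(-1)^n\!\!\int\limits_{0<t_1<\dots<t_{2n}<t}\!\!d^{2n}t
\sum_{\sigma_i=\pm}\sigma_1\cdots\sigma_{2n}\sum_\pi Z,\label{S}\\
Z&=\int_0^1\prod_{c\in\pi}ds_c\,S(s_c,t_c)
\prod_{c\ {\rm crosses}\ c'}\theta(1-s_c-s_{c'}).\label{Z}
\end{align}
The sum over $\pi$ runs over pairings of the $2n$ times by chords $c$, and $t_c$ is
the time between the ends of $c$. In (\ref{G}) the times lie on a line. In (\ref{S})
they lie on the closed contour $0\to t\to0$, with $\sigma_i$ selecting the branch. In
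that case an extra chord with label $s_0$ joins the two turning points and takes part
in the crossing rule. The coefficient of $t^n$ involves only coefficients of $S$ of
order at most $n-2$, so the equations fix all moments recursively. We will find
\be\label{series}
G(t)=1-\frac{t^2}{2!}+\frac72\,\frac{t^4}{4!}-\frac{305}{12}\,\frac{t^6}{6!}+\dots\ .
\ee
We will also show that the wings are exponential, in the sense that
$\int e^{a|y|}p_0(dy)$ is finite for small $a>0$ and infinite for large $a$.

\head{Landau level calculation.}
We first isolate the part of $L$ that acts on the scale $\Gamma$. Normal order all
operators with respect to the ensemble. Call $c^\dagger$ a particle, $c$ a hole, and
either of them a leg. By Wick's theorem, polynomials of total momentum ${\bf Q}$,
with the scalar product $\langle A^\dagger B\rangle$ per flux quantum, form a sector
of a fermionic Fock space. We absorb the factors $\sqrt{1-\nu}$ and $\sqrt\nu$ into
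particles and holes. The scalar product is then a signed sum of overlaps of kernels,
taken over all matchings of legs of the same kind and the same well. The vector $O$
has unit norm.

Let $|\bk\rangle$ be the delta-normalized particle--hole pair with kernel
proportional to $\tau_\bk$. The two components of $\bX_p-\bX_h$ commute, and
$|\bX_p-\bX_h|=k$ in this state. For a radial function $u$ put
\be
W[u]=\int\frac{d^2q}{(2\pi)^2}\,u(q)\,\tau_\bq\otimes\tau_{-\bq},\qquad
\|u\|^2=\int\frac{d^2q}{(2\pi)^3}\,u^2 .
\ee
The eigenvalues of $W[u]$ are the pseudopotentials
$u_m=\int u\,e^{-q^2/2}L_m(q^2)\,q\,dq/2\pi$. By the Schwarz inequality,
$|u_m|\le\|u\|$.

The quadratic part of $H$ is a combination of the two number operators. Apart from the
Hartree energy, it contributes the constant $\delta\nu E(0)$ on every vector $L^nO$.
The quartic part, with $u=U_{\alpha\alpha'}F^2$, enters the commutator through one to
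four contractions.

One contraction has weight $(1-\nu)+\nu=1$ and gives an operator $L_+$. A leg in well
$\alpha$ is acted on by $\pm e^{i\bq\cdot\bX}$, with the minus sign for a hole, and
emits a pair $|-\bq\rangle$ in well $\alpha'$. The amplitude is
$(2\pi)^{-3/2}\sqrt{\nu_{\alpha'}(1-\nu_{\alpha'})}\,u(q)$. Three contractions give
$L_-=L_+^\dagger$, because $L$ is symmetric in a stationary state. Four contractions
cancel.

Two contractions with two particles, or with two holes, give an operator $L_{pp}$,
which acts on these legs as $\pm(1-\nu_\alpha-\nu_{\alpha'})W[u]$. Two contractions
with a particle in well $\alpha$ and a hole in well $\alpha'$ have weight
$(1-\nu_\alpha)\nu_{\alpha'}-\nu_\alpha(1-\nu_{\alpha'})=\nu_{\alpha'}-\nu_\alpha$.
This vanishes within a well, and what remains is
\be\label{Lph}
L_{ph}=-\sum_{p,h}(\nu_h-\nu_p)\,E_\perp(|\bX_p-\bX_h|),
\ee
where $\nu_p,\nu_h$ are the fillings of the wells containing the two legs. Its
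expectation in $O$ gives Eq.~(\ref{center}). On vectors with a bounded number of legs,
\be\label{bounds}
\|L_\pm\|\le C\|u\|,\qquad \|L_{pp}\|\le C\max_m|u_m| .
\ee
Here and below, constants do not depend on $N$.

We need the following properties of Laguerre functions \cite{Laguerre}. One has
$|F|\le1$ and $\int F^2q\,dq=1$. For $1/R\le q\le R$,
\be\label{WKB}
F^2=\frac{1+\sin\Phi(q)}{\pi Rq\sqrt{1-q^2/4R^2}}+O\!\left(\frac1{q^2R^2}\right),
\qquad \Phi(q)=\int_0^q\sqrt{4R^2-p^2}\,dp .
\ee
For $R\le q\le\sqrt6R$ one has $F^2\le CR^{-1}|4R^2-q^2|^{-1/2}$, and for larger $q$
one has $F^2\le Ce^{-cq^2}$. Near $q=2R$ there is also the bound $F^2\le CR^{-4/3}$.

These bounds give $\|F^2\|\le C\sqrt{\ln R}/R$. Hence
$\|U_\perp F^2\|=O(\eta\Gamma)$, and $U_\perp$ can be dropped from $L_\pm$ and
$L_{pp}$. With $|J_0(x)|\le\min(1,x^{-1/2})$ they also give
\be\label{Eperp}
|E_\perp(k)|\le C\eta\,\min\bigl(1,(kR)^{-1/2}\bigr).
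\ee

Within a well we use the Pauli principle. By (\ref{tau}), the exchange of two electrons
is the operator $W[2\pi]$, and $W[u]W[2\pi]=W[\tilde u]$, where
$\tilde u(k)=\int u\,e^{i\bq\times\bk}d^2q/2\pi$. A self-dual function, $u=\tilde u$,
therefore drops out of $H$. One such function is $F^2$, which represents a contact
interaction. Another is
\be
a(q)=\frac1{\pi R}\sqrt{\frac2\pi}\int_{1/R}^{R}e^{-x^2q^2/2}\,dx ,
\ee
as the substitution $x\to1/x$ shows. Completing the Gaussian integral, one finds that
$a$ differs by $O(1/R)$ in norm from the function $1/\pi Rq$ restricted to $[1/R,R]$.

Now consider $[U(q)-U(2R)]F^2$. For $R\le q\le\sqrt6R$ it is $O(R^{-2})$, by the
Lipschitz condition. For $1/R\le q\le R$ it equals $g(1+\sin\Phi)/\pi Rq$ up to
$O(R^{-2})+O((qR)^{-2})$. For $q<1/R$ it is bounded. All these remainders have norm
$O(1/R)$, and so
\be\label{split}
UF^2=U(2R)F^2+g\,a+g\,b+r,\qquad b(q)=\chi(q)\frac{\sin\Phi(q)}{\pi Rq},\qquad
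\|r\|\le\frac CR .
\ee
The smooth cutoff $\chi$ equals one on $[2/R,R/2]$, vanishes outside $[1/R,R]$, and
obeys $|\chi'|\le C/q$.

The first two terms in (\ref{split}) are self-dual, and $\|r\|=o(\Gamma)$. For the
remaining term,
\be
\|b\|^2\simeq\frac{\ln R}{4\pi^4R^2}\simeq\frac{\ln N}{16\pi^4N},
\ee
which is the origin of Eq.~(\ref{Gamma}). The pointwise bounds above, applied at level
$m$, show that $\int|e^{-q^2/2}L_m(q^2)|\,dq\le C$ uniformly in $m$. Hence
$|b_m|\le C/R$, and $L_{pp}=o(\Gamma)$.

Let $\beta$ be the function $gb$ normalized in $L^2(d^2q)$. Emission by leg $j$ is the
isometry
\be\label{emit}
\cE_j[\beta]\,\phi=\int d^2q\,\beta(\bq)\,e^{i\bq\cdot\bX_j}\phi\otimes|-\bq\rangle .
\ee
We have shown that, in operator norm on any bounded number of legs,
\be\label{Y}
Y\equiv\frac{L-\delta\nu E(0)}{\Gamma}=K_++K_-+\frac{L_{ph}}\Gamma+o(1).
\ee
Here $K_-=K_+^\dagger$, and $K_+$ acts on kernels as $\sum_j\pm w_j\cE_j[\beta]$. The
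new pair is created in the well of leg $j$, and $w_j$ is the value of $w_\alpha$ for
that well.

\head{Discussion of Eqs.~(\ref{Gamma}) and (\ref{main}).}
At fixed density $N\propto1/B$, so $\Gamma\propto B^{3/2}|\ln B|^{1/2}$. This lies
between the scales $B$ and $B^2|\ln B|$ of Refs.~\cite{LS} and \cite{ABG}. At equal
fillings the center (\ref{center}) is at zero and $I\propto VP(eV)$. The $I$--$V$
curve of the hot uniform liquid is then governed by $\Gamma$, and the scale $\Delta$
does not appear in it.

The fourth and sixth moments in (\ref{series}) are $7/2$ and $305/12$. If all
crossings were allowed they would have the Gaussian values $3$ and $15$. If none were
allowed they would be $4$ and $37$, as in the Sachdev--Ye--Kitaev model at infinite
temperature \cite{SYK}. For two equal wells, (\ref{series}) gives the universal ratio
$\langle\varepsilon^4\rangle/\langle\varepsilon^2\rangle^2\to13/4$.

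At $Q=0$ the variance can be found without assuming a wide barrier. The operator $O$
then commutes with any interaction that does not distinguish the wells. So $LO$ is the
same as for decoupled wells with the interaction $U-U_\perp$. For Lipschitz $U_\perp$
the variance is therefore given, to leading order, by (\ref{Gamma}) with $g$ replaced
by $g-U_\perp(0)+U_\perp(2k_F)$.

The parameter $\lambda$ describes the attraction between the electron and the hole. It
reaches order one at $\delta\nu\sim\Gamma/\eta$, that is, at a density mismatch
$\delta n/n\sim\eta^{-1}N^{-3/2}\sqrt{\ln N}$. For slowly vanishing $\eta$ this is far
below the mismatch $N^{-1/2}$ needed to separate the two rings \cite{LS}. At larger
mismatch, part (ii) gives a peak that is sharp on the scale $\Gamma$.

A parallel field enters through $F^2(Q)$, which tends to $J_0^2(QR)$ at fixed $QR$,
and also through $\lambda$. At equal fillings $\lambda=0$, and the limiting current
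factorizes as proposed in Ref.~\cite{LS}. At unequal fillings it does not, because the
field changes both the position and the shape of the line.

\head{Bosonization calculation.}
We now prove that the emitted pairs can be treated as bosons, each attached to the
pair that emitted it.

Define the space of a dressed pair recursively, as the space of a bare pair tensored
with the bosonic Fock space of dressed pairs. A state is thus a wave function on a
finite rooted tree whose vertices are pairs. The root is the tunneling pair. It is the
only pair whose legs lie in different wells.

Let $A_+$ act as $K_+$ does, but record the new pair as a child of the emitting pair.
Its adjoint $A_-$ absorbs a childless pair into its parent. Let $J$ map a tree state
to the normal ordered product of its pair operators. It is bounded on trees of bounded
size, and by construction
\be\label{inter}
K_+J=JA_+ .
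\ee

\noindent{\bf Lemma.} {\it Let $\psi$ be obtained from $O$ by a fixed finite product
of the operators $A_\pm$. Then
\be\label{lemma}
\|K_-J\psi-JA_-\psi\|\to0,\qquad
\|L_{ph}J\psi+\delta\nu E_\perp(Q)\langle O,\psi\rangle O\|=\eta|\delta\nu|\,o(1).
\ee}

To prove it we show that on the scale $R$ the legs have classical positions, and that
these positions determine the tree. We work with kernels whose legs are labeled, and
treat each tree in $\psi$ separately.

{\it Step 1: positions.} Put ${\bf z}_j=\bX_j/R$ and
$D(\xi)=\prod_je^{i\xi_j\cdot{\bf z}_j}$, where $\sum_j\xi_j=0$. These unitary
operators conserve the total momentum and probe relative positions. They satisfy
$D(\xi)D(\xi')=D(\xi+\xi')[1+O(R^{-2})]$.

Let $p,h$ be the legs of a newly emitted pair, and let $\zeta=\xi_p+\xi_h$. Using
(\ref{tau}) and shifting $\bq$ in (\ref{emit}), we get the exact relation
\be\label{comm}
D(\xi)\,\cE_j[\beta]=\cE_j[\beta_\xi]\,D(\xi'),\qquad
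\beta_\xi(\bq)=e^{i\vartheta}\beta(\bq+\zeta/R).
\ee
Here $\xi'$ is $\xi$ restricted to the old legs, with $\xi_j$ replaced by
$\xi_j+\zeta$, and $|\vartheta|\le C|\xi|(q+|\xi|/R)/R$.

The $L^2$ norm of $\nabla\beta$ is at most $CR$, so $\beta_\xi-\beta=O(|\xi|)$ in
$L^2$, uniformly in $N$. It follows that emissions, absorptions and permutations of
legs all preserve a bound $\|D(\xi)\phi-\phi\|\le C|\xi|$. This bound holds for $O$.

For the vectors so obtained we may pass to a subsequence on which all the functions
$\langle\phi,D(\xi)\phi'\rangle$ converge. The limits form a continuous positive
definite matrix function. By Bochner's theorem they are Fourier transforms of measures
$\mu_{\phi\phi'}$ on relative positions, with
\be\label{CS}
|\mu_{\phi\phi'}(\Omega)|^2\le\mu_\phi(\Omega)\,\mu_{\phi'}(\Omega),\qquad
\mu_\phi\equiv\mu_{\phi\phi},
\ee
for every Borel set $\Omega$. In particular, $\langle\phi,\phi'\rangle\to0$ if
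$\mu_\phi$ and $\mu_{\phi'}$ are carried by disjoint sets. Since we may start from any
subsequence, it suffices to prove (\ref{lemma}) along the chosen one.

{\it Step 2: emission and absorption.} All but a fraction $\epsilon+o(1)$ of the weight
$\beta^2$ lies in $R^{-1+\epsilon}<q<R^{1-\epsilon}$. There $\vartheta\to0$, and
$\Phi(|\bq+\zeta/R|)=\Phi(q)+2\zeta\cdot\bq/q+o(1)$. Hence
$\langle\beta,\beta_\xi\rangle\to J_0(2|\zeta|)$, and (\ref{comm}) gives
\be\label{circle}
\cE_j^\dagger D(\xi)\,\cE_j=[J_0(2|\zeta|)+o(1)]\,D(\xi').
\ee
So the measure of $\cE_j\phi$ is obtained from that of $\phi$ by placing both new legs
at ${\bf z}_j+2{\bf n}$. The unit vector ${\bf n}$ is uniformly distributed and
independent of all the old positions. In other words, the new rings are tangent to the
emitting ring at a random point.

For absorption, let $\phi=\cE_j^\dagger\psi$. If $\xi_p=\xi_h=0$, then
$\beta_\xi-\beta\to0$ in $L^2$, and so
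$\langle\phi,D(\xi)\phi\rangle=\langle\cE_j\phi,D(\xi)\psi\rangle+o(1)$. Thus
$\mu_\phi$ is a marginal of $\mu_{\cE_j\phi,\psi}$. By (\ref{CS}), any property of the
remaining legs that holds almost surely for $\psi$ also holds almost surely for $\phi$.

{\it Step 3: the tree is visible.} We claim that the following holds almost surely for
every tree in $\psi$:
\begin{quote}
$(*)$ The two legs of each pair are at the same point. Different pairs are at different
points. Two pairs are at distance $2$ if and only if one is the parent of the other.
\end{quote}
This is true for $O$, because $Q/R\to0$. Emission preserves it: a random point on a
circle of radius $2$ almost surely avoids finitely many given points, and also the
circles of radius $2$ with other centers. Absorption of a childless pair preserves it
by Step~2.

{\it Step 4: the first estimate.} Let $\phi=K_-J\psi-JA_-\psi$. Its norm is bounded,
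and it is among the vectors covered by Step~1. Expand
$\langle K_+\phi,J\psi\rangle$ as a finite sum over the emitting leg $j$ of $\phi$ and
over matchings with the legs of $\psi$.

By Step~2, the two new legs in $\cE_j\phi$ almost surely coincide. They are at distance
$2$ from ${\bf z}_j$ and from no other occupied point. Compare this with $(*)$. The two
measures are carried by disjoint sets unless the new legs are matched with a single
pair $v$ of $\psi$, the pair $v$ has exactly one neighbor in the tree, and $j$ is
matched with a leg of that neighbor. The pair $v$ is not the root, since its legs lie
in one well. So $v$ is childless, and $j$ is matched with a leg of its parent.

These surviving terms add up to exactly $\langle\phi,JA_-\psi\rangle$. Hence
$\|\phi\|^2=\langle K_+\phi,J\psi\rangle-\langle\phi,JA_-\psi\rangle\to0$.

{\it Step 5: the second estimate.} On the bare root, $L_{ph}=-\delta\nu E_\perp(Q)$. For
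any other tree it is enough, by (\ref{Lph}) and (\ref{Eperp}), to show the following.
For a particle and a hole in different wells, and any fixed $M$, the part of $\psi$ with
$|\bX_p-\bX_h|<M/R$ tends to zero in norm.

For legs of different pairs this follows from $(*)$. For the two legs of the root,
$|\bX_p-\bX_h|=|{\bf Q}-\sum_v\bk_v|$. The sum is over the children of the root, and
$\bk_v$ is the total momentum of $v$ and its descendants.

Expand $\psi$ into its finitely many histories of emissions and absorptions. In each
history, consider the step at which the youngest of these children was emitted. All
later steps conserve the momenta $\bk_v$, so the projection on
$|{\bf Q}-\sum_v\bk_v|<M/R$ can be moved back to that step. There it confines the new
momentum to a disk of radius $M/R$. Since $\beta^2\le CR^2/\ln R$, the weight of any
such disk is at most $CM^2/\ln R\to0$. This proves the lemma.

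\head{Calculation of the line shape.}
Put $A=A_++A_-$. Under the hypothesis of part (i), $Y$ is uniformly bounded on any
bounded number of legs. Equations (\ref{Y})--(\ref{lemma}) give, by induction on $n$,
\be\label{reduce}
Y^nO=J\,\bigl(A-\lambda|O\rangle\langle O|\bigr)^nO+o(1).
\ee
Since $\langle O,J\psi\rangle=\langle O,\psi\rangle$, the moments of $y$ are
asymptotically those of a rank one perturbation of $A$. Such a perturbation changes the
resolvent from ${\cal R}$ to ${\cal R}/(1+\lambda{\cal R})$, and its moments are
polynomials in $\lambda$ and the moments of $A$. It remains to find the latter, and to
check that the limiting moments determine a distribution.

In the tree space each pair is coupled linearly to a free Bose field, that of its
children, which is initially in the vacuum state. The quanta of the field are dressed
pairs, and they evolve under $A$ themselves. For unit coupling their propagator $S_q(t)$
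is defined by $\langle\bq'|e^{-iAt}|\bq\rangle=\delta(\bq-\bq')S_q(t)$.

Wick's theorem now gives an exact expansion in chords, order by order in $t$. A chord
carries the weight $\beta^2(q)S_q(t_c)\,d^2q$, and has $\tau_\bq$ and $\tau_{-\bq}$ at
its ends. A vertex carries $-i$ on a particle and $+i$ on a hole. By (\ref{tau}), the
product of all the operators $\tau$ is the number
\be\label{phase}
\exp\Bigl(i\sum_{c\ {\rm crosses}\ c'}\pm\,\bq_c\times\bq_{c'}\Bigr).
\ee
For a single leg this defines a function $G_N(t)$, which is even because $A$ changes the
number of pairs by one. For a pair, the particle multiplies the kernel $\tau_\bk$ from
the left and the hole from the right. The final projection on $\tau_\bk$ closes the
contour and supplies the extra chord of Eq.~(\ref{S}). The two legs of the root couple
to independent fields, so
\be
\langle O,e^{-iAt}O\rangle=G_N(w_1t)\,G_N(w_2t).
\ee

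To take the limit, put $q_c=R^{2s_c-1}$. For almost all values of the labels, they are
distinct and no two add up to one. If $s_c+s_{c'}<1$ at every crossing, the factor
(\ref{phase}) tends to one. Otherwise choose an integrated chord $c$ that takes part in
a crossing with $s_c+s_{c'}>1$. Averaging over the direction of $\bq_c$ gives
$J_0(q_c|\sum\pm\bq_{c''}|)$, where the sum is over all chords crossing $c$. The largest
term dominates this sum, so the argument diverges and the average tends to zero. This
is the crossing rule (\ref{Z}).

The radial weight of a chord is $[1+o(1)]\chi^2(1-\cos2\Phi)\,ds$. Its density is
bounded and converges weakly to one. By induction on the order in $t$, the Taylor
coefficients of $S_q$ at $q=R^{2s-1}$ are uniformly bounded and converge, for each $s$,
to those of (\ref{S}). Indeed, at each order the integrands converge in $L^1$ by
dominated convergence, and the weights converge weakly. The same argument gives
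(\ref{G}).

Next we bound the moments. If a pair has $d_v$ children, its coupling to its field is
bounded as a quadratic form by $4(d_v+1)$. Second quantization preserves operator
inequalities, so these bounds can be added over the tree. With $n$ pairs besides the
root, $\sum_v(d_v+1)=2n+1$. The moment of order $2n$ in (\ref{reduce}) is therefore at
most $(8n+4+|\lambda|)^{2n}$ in the limit. So the limiting moments belong to a unique
distribution, which has a finite exponential moment, and their convergence implies weak
convergence. The same bound applies to a single leg, and hence to $G$. This proves
part (i).

For part (ii), note that $(Y+\lambda)O=L_+O/\Gamma=JA_+O+o(1)$. Equation (\ref{Y}) and
the lemma give
\be
\langle(y+\lambda)^2\rangle\to1,\qquad
\langle y^2(y+\lambda)^2\rangle=\|Y(Y+\lambda)O\|^2=o(\lambda^2).
\ee
By the first relation, the region $|y+\lambda|>|\lambda|/2$ has vanishing probability.
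Outside it $y^2\ge\lambda^2/4$, so by the second relation the integral of
$(y+\lambda)^2$ over the remaining region tends to zero. Since
$y+\lambda=(\varepsilon-\bar\varepsilon)/\Gamma$, the theorem is proved.

We now evaluate the limiting moments $m_{2n}=\lim\|A^ne\|^2$ of a single bare leg $e$.
A chord with label $s$ may be crossed by another with probability $1-s$. One has $m_2=1$
and $m_4=1+\lim\|A_+^2e\|^2$. The second pair is emitted either by $e$, which gives
$1+\frac12$, or by the first pair, which gives $\int_0^12s\,ds=1$. Thus $m_4=7/2$.

In $A^3e$, the component with one pair has amplitude $3+s$ and contributes $37/3$.
There are four trees with three pairs. They contribute $35/12$ (all three attached to
$e$), $19/3$ (two attached to $e$), $4/3$ (a chain), and $5/2$ (two attached to the
first pair). The sum is $m_6=305/12$.

Finally we bound the wings from below. Use $m_{2n}\ge\lim\|A_+^ne\|^2$, and project on
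states in which every emitted pair, together with its descendants, has momentum greater
than one. This restricts all labels to $s>1/2$ and forbids every crossing. A chord
joining a particle to its own hole would cross the chord of that pair, so every
surviving term equals $+2^{-n}$.

There are $(2n-1)!!$ emission histories. Those that differ only in the relative order of
emissions from different legs give the same vector. These classes correspond to ternary
trees with $n$ internal vertices, and there are at most $(27/4)^n$ of them. The Schwarz
inequality then gives
\be
m_{2n}\ge\Bigl(\frac2{27}\Bigr)^n[(2n-1)!!]^2
\ge\Bigl(\frac2{27}\Bigr)^n\frac{(2n)!}{2n+1}.
\ee
So the exponential moment diverges for large $a$. The same is true of $p_0$, which is a
convolution of two rescaled copies of this symmetric distribution.

\head{Conclusion.}
We have extended the sharp two-ring resonance to arbitrary fillings of a high Landau
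level and found its complete limiting shape. The width is set by $U(0)-U(2k_F)$. After
rescaling, the line depends on the sample only through the ratio $\Gamma_1/\Gamma_2$
and the excitonic parameter $\lambda$.

The results are derived for the projected Hamiltonian (\ref{H}) in its high temperature
limit. They describe a real system when $T$ is large compared with the screened
interaction energy and small compared with the cyclotron and spin splittings, which
requires weak coupling. The corrections vanish only logarithmically, so quantitative
accuracy at moderate $N$ should not be expected. We have not treated lower
temperatures, where the charge density wave of Refs.~\cite{FKS,MC} forms. For an
interwell interaction of order one we have obtained only the center of the line and, at
$B_\parallel=0$, its variance.

\end{document}
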